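\documentclass[11pt]{article}
\usepackage{amssymb,amsmath}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\pd}{\operatorname{pd}}
\newcommand{\lid}{\mathit{l.}\mathrm{id}}
\newcommand{\rid}{\mathit{r.}\mathrm{id}}
\newcommand{\head}[1]{\vspace{0.5cm}\centerline{\bf #1}\vspace{0.2cm}}
\newcommand{\st}[1]{\par\vspace{0.2cm}{\bf #1}}
\newcommand{\pf}{\par\vspace{0.2cm}{\it Proof.} }
\newcommand{\eop}{\hfill$\square$\par\vspace{0.2cm}}

\title{\bf Injective Dimensions of Generalized Tilting Modules over Non-noetherian Rings
\thanks{2020 {\it Mathematics Subject Classification}. 16E10, 16E30, 03E75.}
\thanks{{\it Key words and phrases}. generalized tilting modules, injective dimension, $\aleph_n$-noetherian rings, Mittag-Leffler condition, Gedrich--Gruenberg invariants.}}
\author{Claude}
\date{Autonomous unpublished manuscript}
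\begin{document}
\baselineskip=16pt \maketitle

\begin{abstract}
Let $_RU$ be a generalized tilting module with $S={\rm End}(_RU)$. Huang proved that the injective dimensions of $_RU$ and $U_S$, when finite, agree if $R$ is left noetherian and $S$ is right noetherian. We show that, with no chain condition, they differ by at most one whenever $R$ is countable or is a countably generated algebra over a field. This is sharp, and there is no bound for rings of cardinality $2^{\aleph_0}$. We also extend Huang's theorem, with optimal bounds, to $\aleph_n$-noetherian rings for all $n$, using direct sums of products of copies of $U$. Direct sums alone suffice for $n\leq1$, and for all $n$ under Jensen's square principle. As a consequence, ${\rm silp}\,R={\rm spli}\,R$ for every commutative $\aleph_1$-noetherian ring $R$.
\end{abstract}

\head{1. Introduction}

All rings are non-zero and have an identity. For an integer $a\geq0$, a ring is {\it left $\aleph_a$-noetherian} if each left ideal can be generated by at most $\aleph_a$ elements. Every ring of cardinality at most $\aleph_a$ has this property on both sides. By {\it left $\aleph_{-1}$-noetherian} we mean left noetherian.

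\st{Definition 1.1} A bimodule $_RU_S$ is {\it generalized tilting} if:

(1) $_RU$ and $U_S$ have resolutions by finitely generated projective modules;

(2) the natural maps $R\to{\rm End}(U_S)$ and $S\to{\rm End}(_RU)^{op}$ are bijective;

(3) $\Ext^i_R(U,U)=0=\Ext^i_S(U,U)$ for all $i\geq1$.

\vspace{0.2cm}

By [W2] Corollary 3.2, these are the generalized (or Wakamatsu) tilting modules, regarded as bimodules over their endomorphism rings. The basic example is $_RR_R$.

Huang proved in [H] Theorem 2.7 that, if $R$ is left noetherian and $S$ is right noetherian, then the injective dimensions $\lid_R(U)$ and $\rid_S(U)$ are equal as soon as both are finite. This extended theorems of Zaks [Z] for $U=R$ and of Wakamatsu [W1] for Artin algebras. We now know that finiteness on one side is not enough. Shaul [S] has shown this for $U=R$ over a noetherian ring, and the Wakamatsu Tilting Conjecture is disproved in [OA]. It remains to ask what happens without the noetherian hypotheses.

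For coherent rings there are versions of Zaks' theorem in which injectivity is tested only on finitely presented modules ([DC], [HK]). For global dimension the answer is classical: the left and right global dimensions of a two-sided $\aleph_a$-noetherian ring differ by at most $a+1$, by Jensen [J1] and Osofsky [O1]. That result rests on the obvious fact that the weak global dimension is a lower bound for both. The corresponding lower bound for injective dimensions is the main difficulty here, and for general rings it is false.

In Section 2 we prove that if $R$ is countable, or is a countably generated algebra over a field, then
$$|\lid_R(U)-\rid_S(U)|\leq1$$
whenever both dimensions are finite (Theorem 2.9). Neither a chain condition nor coherence is assumed. For larger rings we use
$$\lid^{\Sigma}_R(U)=\sup_I\lid_R(U^{(I)}),\qquad
\lid^{\Sigma\Pi}_R(U)=\sup_{I,J}\lid_R\big((U^J)^{(I)}\big),$$
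where $I$ and $J$ run over all sets, and their right-hand analogues. Over a left noetherian ring both numbers equal $\lid_R(U)$, since sums and products of injective modules are injective. If $R$ is left $\aleph_a$-noetherian and $S$ is right $\aleph_b$-noetherian, we prove that
$$-(b+1)\leq\lid^{\Sigma\Pi}_R(U)-\rid^{\Sigma\Pi}_S(U)\leq a+1$$
whenever both dimensions are finite (Theorem 2.8). Huang's theorem is the case $a=b=-1$.

In Section 3 we remove the products. The same inequalities hold for ${\rm id}^{\Sigma}$ if $a,b\leq1$, and for all $a,b$ under Jensen's square principle (Theorem 3.4). We have not been able to remove this set-theoretic assumption when $\max\{a,b\}\geq2$. As an application we consider the Gedrich--Gruenberg invariants [GG]: ${\rm silp}\,R$ is the supremum of the injective dimensions of projective modules, and ${\rm spli}\,R$ is the supremum of the projective dimensions of injective modules. They can differ [CD]. Emmanouil [E] proved that they agree for commutative $\aleph_0$-noetherian rings, and Chatzistavridis and Emmanouil compared them under a weak coherence hypothesis (see the introduction of [CD]). We obtain equality for every $\aleph_1$-noetherian ring isomorphic to its opposite (Corollary 3.5).

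In Section 4 we show that all the bounds above are attained, already for $U=R$. We also show that every pair of positive integers occurs as $(\lid_R(R),\rid_R(R))$ for an $\aleph_0$-noetherian ring of cardinality $2^{\aleph_0}$. So direct sums cannot be omitted from Theorems 2.8 and 3.4.

The closest earlier work is that of Emmanouil [E] and of Emmanouil and Talelli [ET], who studied the case $U=R$. We take from them the comparison of flat dimensions of injective modules and the idea of detecting these dimensions by inverse systems. For $U=R$ and $a\leq0$, Proposition 3.3 is contained in their work. We also use a counting argument of Gray [Gr] and a stationary set argument of Eklof and Fuchs [EF].

Throughout, $_RU_S$ is a generalized tilting bimodule and $a,b\geq-1$ are integers. Each statement about $_RU$ has a counterpart for $U_S$, obtained by passing to opposite rings.

\head{2. Flat dimensions and finite subcomplexes}

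In this section we attach to $U$ two flat dimensions which agree over arbitrary rings when they are finite. We then compare them with the injective dimensions.

For a left $R$-module $E$ and a right $S$-module $E'$, write $^*E=\Hom_R(U,E)$ and $^*E'=\Hom_S(U,E')$. Put
$$\lambda=\sup\{{\it r.}{\rm fd}_R(^*E')\mid E'_S\text{ injective}\},\qquad
\rho=\sup\{{\it l.}{\rm fd}_S(^*E)\mid {}_RE\text{ injective}\}.$$

\st{Lemma 2.1} {\it If $_RE$ and $E'_S$ are injective, then $\Tor_i^R(^*E',E)\cong\Tor_i^S(E',{}^*E)$ for all $i\geq0$.}

\pf A resolution of $_RU$ by finitely generated projective modules gives
$$\Tor_i^R(^*E',U)\cong\Hom_S(\Ext_R^i(U,U),E').$$
This is $E'$ for $i=0$ and is zero for $i>0$. In the same way, $\Tor_i^S(U,{}^*E)$ is $E$ for $i=0$ and is zero for $i>0$. Let $F\to{}^*E'$ and $G\to{}^*E$ be projective resolutions. Then $F\otimes_RU$ resolves $E'$ and $U\otimes_SG$ resolves $E$. So the total complex of $F\otimes_RU\otimes_SG$ computes both groups. \eop

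For $U=R$ the next result and its proof are in [ET].

\st{Proposition 2.2} {\it If $\lambda$ and $\rho$ are finite, then $\lambda=\rho$.}

\pf Choose an injective $E'_S$ and a module $_RM$ with $\Tor_\lambda^R(^*E',M)\neq0$, and embed $M$ in an injective module $E$. Since $\Tor_{\lambda+1}^R(^*E',E/M)=0$, we have $\Tor_\lambda^R(^*E',E)\neq0$. Lemma 2.1 gives $\lambda\leq\rho$. The other inequality is symmetric. \eop

By a {\it free complex} we mean a chain complex $P$ of free left $R$-modules, zero in negative degrees, with a fixed basis in each degree. A {\it subcomplex} is always spanned by basis elements. Its {\it size} is the total number of these, and it is {\it finite} if its size is finite. Since $P$ is bounded below, every finite set of basis elements lies in a finite subcomplex.

For a subcomplex $Q$ and a module $_RV$, put $H^i(Q,V)=H^i\Hom_R(Q,V)$. Cochains on $Q$ extend by zero to any larger subcomplex $Q'$, so coboundaries extend to coboundaries. Hence, if the class of a cocycle on $Q$ lifts to a class on $Q'$, then the cocycle itself extends to a representative of that class. If $P$ is the union of finite subcomplexes $K_0\subseteq K_1\subseteq\cdots$, we have Milnor's exact sequence
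$$0\to{\varprojlim}^1H^{i-1}(K_n,V)\to H^i(P,V)\to\varprojlim H^i(K_n,V)\to0.\eqno{(1)}$$

\st{Definition 2.3} A free complex $P$ is {\it $U$-null in degree $i$} if each finite subcomplex $K$ lies in a finite subcomplex $K'$ such that $H^i(K',U)\to H^i(K,U)$ is zero.

\st{Lemma 2.4} {\it A free resolution $P$ of $_RM$ is $U$-null in degree $i$ if and only if $\Tor_i^R(^*E',M)=0$ for all injective $E'_S$.}

\pf For finite $K$ we have $^*E'\otimes_RK\cong\Hom_S(\Hom_R(K,U),E')$. Hence
$$\Tor_i^R(^*E',M)\cong\varinjlim_K\Hom_S(H^i(K,U),E').$$
This vanishes if $P$ is $U$-null in degree $i$. Conversely, given $K$, choose an embedding of $H^i(K,U)$ into an injective $E'$. If it becomes zero at $K'$, then $H^i(K',U)\to H^i(K,U)$ is zero. \eop

Flat dimension can be tested on cyclic modules. So to prove $\lambda\leq m$, it suffices to find for each cyclic module a free resolution which is $U$-null in degree $m+1$.

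If $R$ is left $\aleph_a$-noetherian and $a\geq0$, then submodules of $\aleph_a$-generated modules are $\aleph_a$-generated. So every cyclic module has a free resolution of size at most $\aleph_a$.

\st{Proposition 2.5} {\it If $R$ is left $\aleph_a$-noetherian, then $\lid_R^{\Sigma\Pi}(U)\leq\lambda+a+1$.}

\pf Assume $\lambda<\infty$ and put $V=(U^J)^{(I)}$. We must show that $H^i(P,V)=0$ for $i>\lambda+a+1$, where $P$ is a free resolution of a cyclic module. By Lemma 2.4, $P$ is $U$-null in all degrees $>\lambda$. For finite $K$ there is a natural isomorphism $H^i(K,V)\cong(H^i(K,U)^J)^{(I)}$. So the maps in Definition 2.3 remain zero with coefficients in $V$.

If $a=-1$, take $P$ of finite rank in each degree. Then $H^i(P,V)=H^i(K,V)$ for all sufficiently large finite $K$, and the assertion follows.

For $a\geq0$ we prove by induction that the vanishing holds for every free complex $P$ of size at most $\aleph_a$ which is $U$-null in all degrees $>\lambda$. For $a=0$ this follows from (1).

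Let $a\geq1$. For each finite $K$ and each degree $>\lambda$, fix a subcomplex $K'$ as in Definition 2.3. Write $P$ as the union of a continuous chain $(Q_\alpha)_{\alpha<\omega_a}$ of subcomplexes of size at most $\aleph_{a-1}$, each closed under these choices. By induction, $H^j(Q_\alpha,V)=0$ for $j>\lambda+a$.

Let $c$ be a cocycle on $P$ of degree $i>\lambda+a+1$. We construct compatible cochains $x_\alpha$ on $Q_\alpha$ with $dx_\alpha=c|_{Q_\alpha}$, taking unions at limit ordinals. Given $x_\alpha$, choose $y$ on $Q_{\alpha+1}$ with $dy=c|_{Q_{\alpha+1}}$. Then $x_\alpha-y|_{Q_\alpha}$ is a cocycle of degree $i-1>\lambda+a$, hence a coboundary. Extend it to a coboundary on $Q_{\alpha+1}$ and add it to $y$ to get $x_{\alpha+1}$. The union $x$ of the $x_\alpha$ satisfies $dx=c$. \eop

We turn to the lower bounds. For a directed set $T$, let $U_T$ be the quotient of $U^T$ by the submodule of families which vanish on $\{s\mid s\geq t\}$ for some $t$. Thus $U_T=\varinjlim_tU^{\{s\mid s\geq t\}}$, and $U_{\mathbb N}=U^{\mathbb N}/U^{(\mathbb N)}$.

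\st{Lemma 2.6} {\it Let $P$ be the union of an increasing family $(K_t)_{t\in T}$ of finite subcomplexes, where $T$ is directed. If $H^i(P,U_T)=0$, then $P$ is $U$-null in degree $i$.}

\pf Suppose that Definition 2.3 fails for $K$. For each $t$, choose $u_t:P_i\to U$ whose restriction to $K+K_t$ is a cocycle and whose restriction to $K$ is not a coboundary. The family $(u_t)$ defines a map $u:P_i\to U_T$. It is a cocycle, since each basis element of $P_{i+1}$ lies in $K_t$ for all large $t$. So $u=dy$ for some $y:P_{i-1}\to U_T$. Lift $y$ to $(y_t):P_{i-1}\to U^T$. As $K$ is finite, $u_t|_K=dy_t|_K$ for all large $t$, a contradiction. \eop

\st{Proposition 2.7} {\it If $R$ is left $\aleph_a$-noetherian, then $\lambda\leq\lid_R^{\Sigma\Pi}(U)$.}

\pf We may assume that $a\geq0$ and $m=\lid_R^{\Sigma\Pi}(U)<\infty$. By Lemmas 2.4 and 2.6, it suffices to show that $\lid_R(U_T)\leq m$ whenever $|T|\leq\aleph_a$.

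Goblot's theorem [Go] states that ${\varprojlim}^p=0$ for $p>a+1$ on inverse systems of abelian groups indexed by such a set $T$. Equivalently, the constant system $\mathbb Z$ has a projective resolution of length at most $a+1$ in the category of these systems. The terms are summands of direct sums of representable systems $\mathbb Z_t$.

Tensor this resolution over $T$ with the direct system $V_t=U^{\{s\mid s\geq t\}}$. This operation sends $\mathbb Z_t$ to $V_t$ and $\mathbb Z$ to $U_T$. The resolution stays exact, because $\mathbb Z=\varinjlim\mathbb Z_t$ is flat. We obtain an exact sequence of $R$-modules
$$0\to X_{a+1}\to\cdots\to X_0\to U_T\to0$$
in which each $X_j$ is a summand of some $(U^T)^{(I)}$. Thus $\lid_R(X_j)\leq m$ for all $j$, and so $\lid_R(U_T)\leq m$. \eop

We can now prove the first two main results.

\st{Theorem 2.8} {\it Let $R$ be left $\aleph_a$-noetherian and $S$ right $\aleph_b$-noetherian. If $\lid_R^{\Sigma\Pi}(U)$ and $\rid_S^{\Sigma\Pi}(U)$ are finite, then}
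$$-(b+1)\leq\lid_R^{\Sigma\Pi}(U)-\rid_S^{\Sigma\Pi}(U)\leq a+1.$$

\pf By Propositions 2.5 and 2.7, the first dimension lies in $[\lambda,\lambda+a+1]$ and the second in $[\rho,\rho+b+1]$. In particular $\lambda$ and $\rho$ are finite, so they are equal by Proposition 2.2. \eop

\st{Theorem 2.9} {\it Let $R$ be a countable ring or a countably generated algebra over a field. Then
$$\lambda\leq\lid_R(U)\leq\lambda+1\quad\text{and}\quad\rho\leq\rid_S(U)\leq\rho+1.$$
If $\lid_R(U)$ and $\rid_S(U)$ are finite, then they differ by at most one. If in addition $R$ is left noetherian, then $\lid_R(U)\leq\rid_S(U)$.}

\pf Let {\it small} mean countable in the first case, and of at most countable dimension in the second. Then $R$ is small, and so are $U$ and $S$ because $_RU$ is finitely generated. Hence $R$ and $S$ are $\aleph_0$-noetherian, and Proposition 2.5 gives the upper bounds.

Suppose that $m=\lid_R(U)<\infty$. Let $P=\bigcup K_n$ be a free resolution of countable size of a cyclic module, as in (1). The groups $A_n=H^{m+1}(K_n,U)$ are small. By (1) in degrees $m+1$ and $m+2$,
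$$\varprojlim A_n=0={\varprojlim}^1A_n.$$

We now use the argument of [Gr]. Fix $t$, and for $n\geq t$ let $B_n$ be the image of $A_n$ in $A_t$. As ${\varprojlim}^1$ is right exact on towers, ${\varprojlim}^1B_n=0$. Therefore $A_t\to\varprojlim A_t/B_n$ is surjective, and its target is small. If the chain $(B_n)$ did not stabilize, that target would be uncountable in the first case. In the second case it would be a product of infinitely many non-zero vector spaces, which has uncountable dimension. So the chain stabilizes for each $t$.

The stable images form a tower with surjective maps and zero limit, so they are all zero. Thus $P$ is $U$-null in degree $m+1$, and $\lambda\leq m$. Symmetrically, $\rho\leq\rid_S(U)$. The remaining assertions follow from Proposition 2.2 and the case $a=-1$ of Proposition 2.5. \eop

\head{3. Direct sums of copies of $U$}

In this section we replace ${\rm id}^{\Sigma\Pi}$ by ${\rm id}^{\Sigma}$. The point is to pass from the vanishing of cohomology on a large complex to its vanishing on many smaller subcomplexes. Subcomplexes of a resolution need not be resolutions, so a bound on injective dimension does not apply to them directly.

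A {\it club} is a closed unbounded set of ordinals. For an infinite cardinal $\mu$, the principle $\square_\mu$ asserts that there are clubs $C_\beta\subseteq\beta$ of order type at most $\mu$, one for each limit ordinal $\beta<\mu^+$, such that $C_\alpha=C_\beta\cap\alpha$ whenever $\alpha<\beta$ is a limit point of $C_\beta$. The principle $\square_{\aleph_0}$ is always true: take each $C_\beta$ of order type $\omega$. In the constructible universe $\square_\mu$ holds for all $\mu$ ([Je]).

The following observation is standard.

\st{Lemma 3.1} {\it Assume $\square_\mu$, and let $E\subseteq\mu^+$ be a stationary set of limit ordinals. After replacing $E$ by a stationary subset, the $C_\beta$ can be chosen so that no limit point $\alpha<\beta$ of any $C_\beta$ lies in $E$.}

\pf Shrink $E$ so that all $C_\delta$ with $\delta\in E$ have the same order type $\eta$. From each $C_\beta$ of order type greater than $\eta$, delete the first $\eta+1$ elements. The new sequence is still coherent. If $\alpha<\beta$ is a limit point of the new $C_\beta$, then the original $C_\alpha$ has order type different from $\eta$, so $\alpha\notin E$. \eop

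In the next proof, the device of placing an obstruction at stage $\delta$ in the $\delta$-th coordinate of a direct sum comes from [EF]. It requires a way of continuing the construction at limit ordinals, and Step 1 supplies this.

\st{Theorem 3.2} {\it Assume $\square_\mu$ and put $\kappa=\mu^+$. Let $_RW$ satisfy $W^{(\kappa)}\cong W$. Let $P$ be a free complex of size at most $\kappa$ with $H^i(P,W)=0$ for all $i>m$. Then each finite subcomplex of $P$ lies in a subcomplex $Q$ of size at most $\mu$ with $H^i(Q,W)=0$ for all $i>m$.}

\pf Write $P$ as the union of a continuous increasing chain $(Q_\alpha)_{\alpha<\kappa}$ of subcomplexes of size at most $\mu$. A countable intersection of clubs in $\kappa$ is a club. So it suffices to prove, for each $i>m$, that $H^i(Q_\delta,W)=0$ for all $\delta$ in some club.

Put $W'=W^{(\kappa)}$, with coordinate injections $\iota_\delta$ and projections $\pi_\delta$. Regard $W^{(\beta)}$ as the summand given by the coordinates less than $\beta$. Since $\kappa$ is regular and the chain is continuous, we have:

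\vspace{0.1cm}
$(*)$ For each cochain $x:P_i\to W'$, there is a club of ordinals $\delta$ such that $x|_{Q_\delta}$ has values in $W^{(\delta)}$.
\vspace{0.1cm}

{\it Step 1. For each $i>m$ the following hold.}

(A) {\it The inverse system $(H^i(Q_\alpha,W))_{\alpha<\kappa}$ of abelian groups has no non-zero subsystem with surjective transition maps.}

(B) {\it For all $\delta$ in some club, the map $H^i(Q_\delta,W)\to\prod_{\alpha<\delta}H^i(Q_\alpha,W)$ is injective.}

\vspace{0.1cm}

For a module $V$, let $(N_\alpha(V))$ be the sum of all subsystems of $(H^i(Q_\alpha,V))$ with surjective transition maps. It is the largest such subsystem, and it is functorial in $V$. Let $E$ be the set of limit ordinals $\delta$ for which there is a cocycle $u_\delta$ on $Q_\delta$ such that
$$[u_\delta]\notin N_\delta(W),\qquad [u_\delta|_{Q_\alpha}]\in N_\alpha(W)\ \text{ for all }\alpha<\delta.$$
We claim that $E$ is not stationary. Suppose it is, and apply Lemma 3.1.

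For $W'$-valued cochains of degree $i$ on $Q_\alpha$, write $x\sim y$ if $x-y$ is a cocycle with class in $N_\alpha(W')$. This equivalence relation is preserved by restriction. We construct cochains $x_\beta$ of degree $i$ on $Q_\beta$, with values in $W^{(\beta+1)}$, such that
$$x_\beta|_{Q_\alpha}\sim x_\alpha\quad\text{for }\alpha<\beta.\eqno{(2)}$$
Put $x_0=0$, and let $x_{\beta+1}$ be the extension of $x_\beta$ by zero.

Let $\beta$ be a limit ordinal. We shall define cochains $t_\alpha$ on $Q_\alpha$ for $\alpha\in C_\beta$, each extending the earlier ones, such that $t_\alpha\sim x_\alpha$ and $t_\alpha$ has values in $W^{(\alpha+1)}$. Their union $x'_\beta$ has values in $W^{(\beta)}$. We then put
$$x_\beta=x'_\beta+\iota_\beta u_\beta\ \text{ if }\beta\in E,\qquad x_\beta=x'_\beta\ \text{ otherwise}.\eqno{(3)}$$
Condition (2) follows, since $C_\beta$ is cofinal in $\beta$ and the restrictions of $[u_\beta]$ lie in the groups $N_\alpha(W)$.

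At the least element $\alpha$ of $C_\beta$, put $t_\alpha=x_\alpha$. Next let $\alpha<\gamma$ be consecutive elements of $C_\beta$. Then $t_\alpha\sim x_\gamma|_{Q_\alpha}$, so $t_\alpha-x_\gamma|_{Q_\alpha}$ extends to a cocycle $z$ on $Q_\gamma$ with class in $N_\gamma(W')$. After composing with a projection, we may assume that $z$ has values in $W^{(\gamma+1)}$. Take the first such $z$ in a well-ordering fixed in advance, and put $t_\gamma=x_\gamma+z$. Finally, let $\alpha<\beta$ be a limit point of $C_\beta$. Since $C_\alpha=C_\beta\cap\alpha$, the cochains constructed so far are those used at stage $\alpha$. Their union is $x'_\alpha$, which equals $x_\alpha$ because $\alpha\notin E$. So we may put $t_\alpha=x_\alpha$. This completes the construction.

By (2), the cocycles $dx_\beta$ are compatible, and they define a cocycle on $P$. As $H^{i+1}(P,W')=0$, this cocycle is $dx$ for some $x$. Put $v_\beta=[x_\beta-x|_{Q_\beta}]$. By (2), the subgroups $N_\beta(W')+\mathbb Zv_\beta$ form a subsystem with surjective transition maps. Hence $v_\beta\in N_\beta(W')$ for all $\beta$. Choose $\delta\in E$ as in $(*)$. Then
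$$[u_\delta]=\pi_\delta v_\delta\in N_\delta(W),$$
a contradiction. This proves the claim.

Choose a club $D$ of limit ordinals disjoint from $E$. A cocycle with class in $N_\alpha(W)$ can be extended successively to the $Q_\delta$ with $\alpha<\delta\in D$, keeping its class in $N_\delta(W)$. At successor steps we use surjectivity, and at limit steps we take the union and use $\delta\notin E$. The result is a cocycle on $P$, which is a coboundary because $H^i(P,W)=0$. So $N_\alpha(W)=0$ for all $\alpha$, which is (A). Now (B) holds for $\delta\in D$ by the definition of $E$.

\vspace{0.1cm}

{\it Step 2. For each $i>m$, we have $H^i(Q_\delta,W)=0$ for all $\delta$ in some club.}

\vspace{0.1cm}

Pass to a club and reindex the chain so that two conditions hold. First, (B) holds in degree $i+1$ at every limit ordinal. Second, if $H^i(Q_\beta,W)\to H^i(Q_\alpha,W)$ fails to be surjective for some $\beta>\alpha$, then it fails for $\beta=\alpha+1$. Statement $(*)$ holds for the new chain. Statement (A) holds for every cofinal subchain, since a subsystem with surjective maps on such a subchain extends to the whole chain by taking images.

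Now let $E$ be the set of limit ordinals $\delta$ for which some $W$-valued cocycle $u_\delta$ of degree $i$ on $Q_\delta$ does not extend to a cocycle on $Q_{\delta+1}$. Suppose that $E$ is stationary. We construct cochains $x_\beta$ on $Q_\beta$, with values in $W^{(\beta+1)}$, such that the $dx_\beta$ are compatible. The initial and successor steps are as before.

At a limit $\beta$, the union of the earlier $dx_\alpha$ is a cocycle on $Q_\beta$ with values in $W^{(\beta)}$. It is a coboundary on each $Q_\alpha$ with $\alpha<\beta$. By (B) and the isomorphism $W'\cong W$, it equals $dx'_\beta$ for some $x'_\beta$. After projecting, we may assume that $x'_\beta$ has values in $W^{(\beta)}$. Define $x_\beta$ by (3).

Again the union of all the $dx_\beta$ is $dx$ for some $x$. For $\delta\in E$ as in $(*)$, the cocycle $\pi_\delta(x_{\delta+1}-x|_{Q_{\delta+1}})$ extends $u_\delta$, a contradiction. So some club of limit ordinals avoids $E$. On this club all transition maps of $(H^i(Q_\delta,W))$ are surjective, and these groups vanish by (A). \eop

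\st{Proposition 3.3} {\it Let $R$ be left $\aleph_a$-noetherian. If $a\geq2$, assume $\square_{\aleph_j}$ for $1\leq j<a$. Then $\lambda\leq\lid_R^\Sigma(U)\leq\lambda+a+1$.}

\pf The upper bound follows from Proposition 2.5. For the lower bound, we may assume that $a\geq0$ and $m=\lid_R^\Sigma(U)<\infty$. Put $W=U^{(\aleph_a)}$. Let $P$ be a free resolution of size at most $\aleph_a$ of a cyclic module, and let $K$ be a finite subcomplex.

Applying Theorem 3.2 $a$ times, we obtain a subcomplex $Q\supseteq K$ of countable size with $H^i(Q,W)=0$ for $i>m$. In particular $H^{m+1}(Q,U^{\mathbb N})=H^{m+1}(Q,U)^{\mathbb N}=0$ and $H^{m+2}(Q,U^{(\mathbb N)})=0$. Hence $H^{m+1}(Q,U_{\mathbb N})=0$, and $Q$ is $U$-null in degree $m+1$ by Lemma 2.6. Since $K$ was arbitrary, so is $P$. Thus $\lambda\leq m$. \eop

Propositions 2.2 and 3.3 now give the main result of this section, exactly as in the proof of Theorem 2.8.

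\st{Theorem 3.4} {\it Let $R$ be left $\aleph_a$-noetherian and $S$ right $\aleph_b$-noetherian. If $\max\{a,b\}\geq2$, assume $\square_{\aleph_j}$ for $1\leq j<\max\{a,b\}$. If $\lid_R^\Sigma(U)$ and $\rid_S^\Sigma(U)$ are finite, then}
$$-(b+1)\leq\lid_R^\Sigma(U)-\rid_S^\Sigma(U)\leq a+1.$$

For $U=R$ we have $\lid_R^\Sigma(R)={\rm silp}\,R$, which leads to the following application.

\st{Corollary 3.5} {\it Let $R$ be left $\aleph_1$-noetherian with $R\cong R^{op}$. Then ${\rm silp}\,R={\rm spli}\,R$. If $\square_{\aleph_j}$ holds for $1\leq j<a$, the same is true with $\aleph_a$ in place of $\aleph_1$.}

\pf Take $U=R$. As $R\cong R^{op}$, the number $\lambda$ is also the supremum of the flat dimensions of injective left modules. If ${\rm spli}\,R$ is finite, then so is $\lambda$, and so is ${\rm silp}\,R$ by Proposition 2.5. We may therefore assume that $m={\rm silp}\,R<\infty$.

A module of finite projective dimension $d$ has non-zero $\Ext^d$ into some free module, so $d\leq m$. Over a ring with such a bound, every flat module has finite projective dimension ([J2] Proposition 6). By Proposition 3.3, injective modules have finite flat dimension. They therefore have finite projective dimension, and ${\rm spli}\,R\leq m$.

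Conversely, choose $M$ and a free module $F$ with $\Ext_R^m(M,F)\neq0$, and embed $M$ in an injective module $E$. The map $\Ext_R^m(E,F)\to\Ext_R^m(M,F)$ is surjective, so ${\rm spli}\,R\geq m$. \eop

This applies, with no set-theoretic assumption, to every ring of cardinality at most $\aleph_1$ which is commutative or is a group ring over a commutative ring.

\head{4. Sharpness of the bounds}

All our examples come from one family. It extends the familiar triangular matrix ring built from $\mathbb Z$ and $\mathbb Q$, due to Small, which is hereditary on one side only.

Let $A$ be a commutative noetherian domain of finite global dimension $g\geq1$, with quotient field $F$, and let $n\geq g$. Consider the $F$-algebra with radical square zero given by the quiver
$$0\longrightarrow1\longrightarrow\cdots\longrightarrow n,$$
with idempotents $e_i$ and arrows $c_i=e_ic_ie_{i-1}$. Let $R=R(A,n)$ be its $A$-subalgebra
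$$Ae_0\oplus\bigoplus_{i=1}^n(Fe_i\oplus Fc_i).$$
We regard $A$-modules as left or right $R$-modules through the projection $R\to A$.

\st{Proposition 4.1} (1) {\it $R$ is left noetherian, and its left global dimension and $\lid_R(R)$ both equal $n$.}

(2) {\it The right global dimension of $R$ is at most $n+g$. There is a right $R$-module $T$ such that $\Ext_R^{n+j}(T,Y)\cong\Ext_A^j(F,Y)$ for all $A$-modules $Y$ and all $j\geq1$.}

(3) {\it If $A$ is a complete discrete valuation ring, then $\rid_R(R)=1$.}

\pf (1) For $i\geq1$, let $L_i$ be the simple top of $Re_i$. There are non-split exact sequences
$$0\to L_1\to Re_0\to A\to0,\qquad 0\to L_{i+1}\to Re_i\to L_i\to0\quad(1\leq i<n),$$
and $L_n=Re_n$. Hence $R$ is left noetherian, $\pd_RL_i=n-i$ and $\pd_RA=n$. In particular $\Ext_R^n(A,R)\neq0$.

For an $A$-module $Y$ there is an exact sequence
$$0\to L_1\otimes_AY\to Re_0\otimes_AY\to Y\to0.$$
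Its first term is a sum of copies of $L_1$. Its second term has projective dimension at most $g$, because $Re_0$ is flat over $A$. Thus $\pd_RY\leq n$. Every left module has a finite filtration whose factors are $A$-modules or sums of copies of some $L_i$. This proves (1).

(2) For $i\geq1$, let $T_i$ be the simple top of $e_iR$, and let $T_0$ be the $A$-module $F$. There are exact sequences $0\to T_{i-1}\to e_iR\to T_i\to0$. Since $e_0R=A$, a projective resolution over $A$ is also a projective resolution of right $R$-modules. So $T=T_n$ has the stated property. The bound on global dimension follows by filtering as in (1).

(3) If $E$ is an injective $A$-module, then each $\Hom_A(Re_i,E)$ is an injective right $R$-module. Hence $e_iR\cong\Hom_A(Re_{i-1},F)$ is injective for $i\geq1$. As an $A$-module, $Re_0\cong A\oplus F$, and completeness gives $\Hom_A(F,A)=0=\Ext_A^1(F,A)$. Therefore
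$$0\to e_0R\to\Hom_A(Re_0,F)\to\Hom_A(Re_0,F/A)\to0$$
is an injective resolution. Finally, $\Ext_R^1(Y,e_0R)=\Ext_A^1(Y,A)\neq0$ when $Y$ is the residue field of $A$. \eop

\st{Example 4.2} The ring $R=R(\mathbb Z,n)$ is countable and left noetherian. Since $\Ext^1_{\mathbb Z}(\mathbb Q,\mathbb Z)\neq0$, it has $\lid_R(R)=n$ and $\rid_R(R)=n+1$. So Theorem 2.9 is sharp.

\st{Example 4.3} Let $b\geq0$, let $k$ be a field of cardinality $\aleph_b$, and put $A=k[x_1,\dots,x_{b+1}]$. By a theorem of Osofsky [O2], $\pd_AF=b+1$. For $n\geq b+1$, the ring $R=R(A,n)$ is left noetherian and has cardinality $\aleph_b$. Proposition 4.1, with $Y$ a suitable free $A$-module, gives
$$\lid_R^\Sigma(R)=\lid_R^{\Sigma\Pi}(R)=n,\qquad
\rid_R^\Sigma(R)=\rid_R^{\Sigma\Pi}(R)=n+b+1.$$
These rings and their opposites show that both bounds in Theorems 2.8 and 3.4 are attained. A bound equal to zero is attained by any field.

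\st{Example 4.4} Let $\mathbb Z_p$ be the ring of $p$-adic integers. Then $R=R(\mathbb Z_p,n)$ is left noetherian. It is right $\aleph_0$-noetherian, since it is countably generated as a $\mathbb Z_p$-module. Yet $\lid_R(R)=n$ and $\rid_R(R)=1$. So Theorems 2.8 and 3.4 fail for the ordinary injective dimensions, by an arbitrarily large amount, already when $(a,b)=(-1,0)$.

\st{Corollary 4.5} (1) {\it The finite pairs $(\lid_R(R),\rid_R(R))$ which occur for countable rings are exactly $(0,0)$ and the pairs $(l,r)$ of positive integers with $|l-r|\leq1$.}

(2) {\it Every pair of positive integers occurs for a two-sided $\aleph_0$-noetherian ring of cardinality $2^{\aleph_0}$ whose left and right global dimensions are finite.}

\pf (1) A countable ring which is self-injective on one side is quasi-Frobenius, by Lawrence [L]. Together with Theorem 2.9, this excludes all other pairs. The listed pairs are given by $\mathbb Q[x_1,\dots,x_n]$ with $n\geq0$, by the rings in Example 4.2, and by their opposites.

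(2) Take $R(\mathbb Z_p,l)\times R(\mathbb Z_p,r)^{op}$. \eop

We do not know whether Proposition 3.3 can be proved in ZFC for $a\geq2$. It holds in the constructible universe, so it cannot be refuted in ZFC unless ZFC is inconsistent.

\begin{thebibliography}{GG}
\bibitem[CD]{CD} X. Chen and H. Ding, {\it Rings with unequal silp-spli}, arXiv:2611.17132.
\bibitem[DC]{DC} N. Ding and J. Chen, {\it The flat dimensions of injective modules}, Manuscripta Math. 78 (1993), 165--177.
\bibitem[EF]{EF} P. C. Eklof and L. Fuchs, {\it Baer modules over valuation domains}, Ann. Mat. Pura Appl. 150 (1988), 363--373.
\bibitem[E]{E} I. Emmanouil, {\it On certain cohomological invariants of groups}, Adv. Math. 225 (2010), 3446--3462.
\bibitem[ET]{ET} I. Emmanouil and O. Talelli, {\it On the flat length of injective modules}, J. London Math. Soc. 84 (2011), 408--432.
\bibitem[GG]{GG} T. V. Gedrich and K. W. Gruenberg, {\it Complete cohomological functors on groups}, Topology Appl. 25 (1987), 203--223.
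\bibitem[Go]{Go} R. Goblot, {\it Sur les d\'eriv\'es de certaines limites projectives. Applications aux modules}, Bull. Sci. Math. 94 (1970), 251--255.
\bibitem[Gr]{Gr} B. I. Gray, {\it Spaces of the same $n$-type, for all $n$}, Topology 5 (1966), 241--243.
\bibitem[HK]{HK} M. Hoshino and H. Koga, {\it Zaks' lemma for coherent rings}, Algebr. Represent. Theory 16 (2013), 1647--1660.
\bibitem[H]{H} Z. Huang, {\it Generalized tilting modules with finite injective dimension}, J. Algebra 311 (2007), 619--634; arXiv:math/0602572.
\bibitem[J1]{J1} C. U. Jensen, {\it On homological dimensions of rings with countably generated ideals}, Math. Scand. 18 (1966), 97--105.
\bibitem[J2]{J2} C. U. Jensen, {\it On the vanishing of ${\varprojlim}^{(i)}$}, J. Algebra 15 (1970), 151--166.
\bibitem[Je]{Je} R. B. Jensen, {\it The fine structure of the constructible hierarchy}, Ann. Math. Logic 4 (1972), 229--308.
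\bibitem[L]{L} J. Lawrence, {\it A countable self-injective ring is quasi-Frobenius}, Proc. Amer. Math. Soc. 65 (1977), 217--220.
\bibitem[OA]{OA} OpenAI, {\it A counterexample to Tachikawa's second conjecture}, preprint, September 2026, github.com/openai/math.
\bibitem[O1]{O1} B. L. Osofsky, {\it Upper bounds on homological dimensions}, Nagoya Math. J. 32 (1968), 315--322.
\bibitem[O2]{O2} B. L. Osofsky, {\it Homological dimension and the continuum hypothesis}, Trans. Amer. Math. Soc. 132 (1968), 217--230.
\bibitem[S]{S} L. Shaul, {\it Gorenstein symmetry can fail for noetherian rings}, arXiv:2611.32871.
\bibitem[W1]{W1} T. Wakamatsu, {\it On modules with trivial self-extensions}, J. Algebra 114 (1988), 106--114.
\bibitem[W2]{W2} T. Wakamatsu, {\it Tilting modules and Auslander's Gorenstein property}, J. Algebra 275 (2004), 3--39.
\bibitem[Z]{Z} A. Zaks, {\it Injective dimension of semi-primary rings}, J. Algebra 13 (1969), 73--86.
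\end{thebibliography}

\end{document}
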